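\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{assumption}{Assumption}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Hel}{d_{\mathrm{H}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OU}{\mathcal{L}}

\begin{document}

\title{Stein Kernels under a Spectral Gap: Higher Integrability,\\ Exponential Couplings and Total Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Courtade, Fathi and Pananjady showed that a Poincar\'e inequality yields a square-integrable Stein kernel, and deduced an optimal central limit theorem in $W_2$. We extend both results to all exponents. After an arbitrarily small Gaussian regularization, the kernel belongs to every $L^p$ with dimension-free bounds on its rows. Along the CLT, noise of variance $O(1/n)$ suffices for these bounds to be of order $\sqrt{p\,C_P/n}$, where $C_P$ is the Poincar\'e constant. We deduce a coupling of the normalized sum with a Gaussian vector whose error is subexponential at scale $\sqrt{C_P/n}$ in every direction. In particular $W_p\le Cp\sqrt{dC_P/n}$ for all $p,d,n$.

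We also prove that, for any measure in any dimension, the total variation distance to the Gaussian is at most $11$ times the Stein discrepancy. Hence a spectral gap alone gives the rate $\sqrt{d(C_P-1)/n}$ in total variation, even when the entropy is infinite.
\end{abstract}

\section{Introduction}

Let $\gamma$ be the standard Gaussian measure on $\R^d$, and let $X$ be a centered random vector with law $\nu$ and finite second moment. A matrix field $\tau\in L^2(\nu)$ is a \emph{Stein kernel} for $\nu$ (or for $X$) if
\begin{equation}\label{stein}
\E[Xf(X)]=\E[\tau(X)\nabla f(X)]
\end{equation}
for all $f$ in the space $C^1_b$ of bounded $C^1$ functions with bounded gradient. By truncation, \eqref{stein} then holds for every smooth $f$ with $f,\nabla f\in L^2(\nu)$. The identity matrix is a Stein kernel only for $\gamma$, so the size of $\tau-\id$ measures the distance from $\nu$ to $\gamma$. Its smallest possible $L^2$ norm is the Stein discrepancy $S(\nu|\gamma)$, which dominates the Wasserstein distance $W_2(\nu,\gamma)$ \cite{LNP}.

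Courtade, Fathi and Pananjady \cite{CFP} constructed a Stein kernel whenever $\nu$ satisfies a Poincar\'e inequality. If $\nu$ is isotropic with Poincar\'e constant $C_P$, and $\nu_n$ is the law of the normalized sum of $n$ independent copies of $X$, their theorem gives
\begin{equation}\label{cfp}
W_2(\nu_n,\gamma)\le S(\nu_n|\gamma)\le\sqrt{\frac{d(C_P-1)}{n}} .
\end{equation}
Since then, existence has been characterized in dimension one \cite{Dob}, and further constructions have been found in higher dimension \cite{Fat,AH}. For log-concave measures, Fathi \cite{Fat} obtained kernels in $L^p$, and Fang and Koike \cite{FK} obtained nearly dimension-free couplings in $L^p$. For measures with a spectral gap and finite entropy, Maitre \cite{Mai} recently proved a dimension-free entropic CLT.

Our aim is to go beyond the mean-square estimate \eqref{cfp} with no hypothesis other than the spectral gap. There are two main results. The first, Theorem~\ref{main}, is an $L^p$ version of the theorem of \cite{CFP}. The kernel of $\nu$ itself may fail to be in $L^p$ for a given $p>2$. We show that any amount of Gaussian noise removes this obstruction, and that for sums the kernel has Gaussian tails over a wide range. The second, Theorem~\ref{tv}, is the inequality
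\[
\TV(\nu,\gamma)\le 11\,S(\nu|\gamma),
\]
valid for every measure and every dimension. An inequality of this form is classical on the line. To our knowledge it is new for $d\ge2$.

The first result leads to the bound $W_p(\nu_n,\gamma)\le Cp\sqrt{dC_P/n}$. This removes the log-concavity assumption from the theorem of Fang and Koike, and also removes two of the three terms in their estimate. The second shows that the rate in \eqref{cfp} holds in total variation and in Hellinger distance. Finally, we show that entropy and Fisher information reach the order $d(C_P-1)/n$ after a number of steps that is logarithmic in their initial value.

\section{On existence of Stein kernels in $L^p$}

Throughout, $C$ and $c$ denote positive universal constants that may change from line to line, $\|\cdot\|_p$ is the $L^p$ norm of a random variable or vector, and $Z\sim\gamma$ is independent of all other variables. Measures have finite second moment, but need not have a density.

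\begin{defn}
For $p\ge2$, the Stein discrepancy of order $p$ is
\[
S_p(\nu|\gamma):=\inf_\tau\Big(\int\|\tau-\id\|_{\HS}^p\,d\nu\Big)^{1/p},
\]
where $\tau$ ranges over the Stein kernels of $\nu$ and $\inf\emptyset=+\infty$. We write $S=S_2$.
\end{defn}

\begin{defn}
A random vector $X$ satisfies a Poincar\'e inequality with constant $C_P$ if $\Var f(X)\le C_P\,\E|\nabla f(X)|^2$ for all $f\in C^1_b$.
\end{defn}

The following setting covers a single measure and a normalized sum at the same time.

\begin{assumption}
We have $W=X_1+\dots+X_n$ with $n\ge 1$, where the $X_k$ are independent and centered, with covariance matrices $Q_k$ such that $\sum_kQ_k=\id$. Each $X_k$ satisfies a Poincar\'e inequality with constant $C_k\le\delta^2$.
\end{assumption}

For a unit vector $\theta$ we set
\[
b(\theta)^2:=\sum_k\big(C_k\,\theta\cdot Q_k\theta-|Q_k\theta|^2\big)\le\delta^2 .
\]
When $W\sim\nu_n$ as in the introduction, we may take $\delta^2=C_P/n$, and then $b(\theta)^2=(C_P-1)/n$.

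\subsection{A spectral gap ensures higher integrability after regularization}

\begin{thm}\label{main}
Under the Assumption, there are Stein kernels $\tau_k$ for the $X_k$ with the following properties. For $s\ge0$, the vector $Y_s=W+sZ$ has the Stein kernel
\[
\tau^{(s)}(Y_s)=s^2\id+\E\Big[\sum_k\tau_k(X_k)\,\Big|\,Y_s\Big].
\]
For every unit vector $\theta$, the deviation $R=\big|(\tau^{(s)}(Y_s)-(1+s^2)\id)^T\theta\big|$ satisfies:
\begin{enumerate}
\item[(i)] $\|R\|_2\le b(\theta)$;
\item[(ii)] $\P\big(R>22\,b(\theta)\sqrt\ell\,\big)\le e^{-\ell}$ for $1\le\ell\le s^2/(8\delta^2)$;
\item[(iii)] $\|R\|_p\le Cp^4\,\delta(1+\delta)(1+\delta/s)$ for all $s>0$ and $p\ge2$;
\item[(iv)] $\|R\|_p\le C\delta\sqrt p$ if $p\ge 2$, $\delta\le1$ and $s^2\ge64\,\delta^2p\log p$.
\end{enumerate}
\end{thm}

Part (i) is the estimate of \cite{CFP}, written one direction at a time as in \cite{FK}. Parts (ii)--(iv) are new. Summing over an orthonormal basis, with the triangle inequality in $L^{p/2}$, gives the corresponding discrepancy bounds.

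\begin{cor}\label{cor}
Let $\nu$ be isotropic with Poincar\'e constant $C_P$. Let $\nu_n^s$ be the law of $(W+sZ)/\sqrt{1+s^2}$, where $W\sim\nu_n$. For all $p\ge2$ and $s>0$,
\[
S_p(\nu_1^s|\gamma)\le Cp^4\,C_P\Big(1+\frac{\sqrt{C_P}}s\Big)\sqrt d .
\]
If $n\ge C_P$ and $s^2\ge64\,C_P\,p\log p/n$, then
\[
S_p(\nu_n^s|\gamma)\le C\sqrt{\frac{p\,d\,C_P}{n}} .
\]
\end{cor}

Two examples show that, for $\nu$ itself, neither the exponent nor the constant in \cite{CFP} can be improved.

\begin{itemize}
\item Let $\nu$ have density $\varrho$ proportional to $|x|^\alpha$ on $[-1,1]$, with $0<\alpha<1$. It has a spectral gap, because $(\operatorname{osc}f)^2\le\int f'^2\varrho\int_{-1}^1\varrho^{-1}$. Its unique Stein kernel is $(1-|x|^{\alpha+2})/((\alpha+2)|x|^\alpha)$, which is not in $L^p(\nu)$ when $\alpha(p-1)\ge1$. So (iii) has no analogue at $s=0$ for any $p>2$.

\item Let $0<\varepsilon\le1/2$ and $K=1/(1-\varepsilon)$, and consider
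\begin{equation}\label{atom}
\nu=(1-\varepsilon)\mu+\varepsilon\delta_0,\qquad \mu=N(0,K),
\end{equation}
where $\delta_0$ is the Dirac mass at $0$. Its unique Stein kernel is $K\one_{x\ne0}$, so $S(\nu|\gamma)^2=K-1$. Moreover,
\[
\Var_\nu f=(1-\varepsilon)\Big[\Var_\mu f+\varepsilon\Big(f(0)-\int f\,d\mu\Big)^2\Big].
\]
For odd $f$ the bracket is at most $K\int f'^2d\mu$. For even $f$ it is at most $(\frac12+\varepsilon)K\int f'^2d\mu$, by the Hermite expansion and Cauchy--Schwarz (using $\int\Phi(-|x|)^2/\Phi'(x)\,dx\le1$ for the normal distribution function $\Phi$). Thus $C_P=K$. The bound $S^2\le d(C_P-1)$ is therefore an equality for $\nu$ and its tensor powers.
\end{itemize}

\subsection{Proof of the theorem}

We begin with a single summand. The construction is that of \cite{CFP}. The moment recursion is a standard use of the Poincar\'e inequality \cite{BU,BL}, and \eqref{weighted} is an estimate of Caccioppoli type.

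\begin{lem}\label{one}
Let $X$ be centered, with covariance $Q$ and Poincar\'e constant $C_X\le\delta^2$. Then $X$ has a Stein kernel $\tau$ with the following properties. Given $\theta\in\R^d$, put $w=\tau(X)^T\theta$, $y=\theta\cdot X$ and $q=\E y^2$. Then
\begin{equation}\label{basic}
\E w=Q\theta,\qquad \E|w|^2\le C_Xq,\qquad \E|y|^m\le\tfrac12m!\,\delta^{m-2}q\quad(m=2,3,\dots).
\end{equation}
Moreover, there is a nonnegative function $N$ of $X$, with $\E N^j\le(32j^4(1+\delta^2))^jq$ for all integers $j\ge1$, such that
\begin{equation}\label{weighted}
\E[g(X)|w|^2]\le\delta^2(1+L^2\delta^2)\,\E[g(X)N]
\end{equation}
whenever $g\in C^1_b$ is positive and $|\nabla g|\le Lg$.
\end{lem}

\begin{proof}
The Poincar\'e inequality gives $|\E[yf(X)]|\le\sqrt{C_Xq}\,\|\nabla f(X)\|_2$. By the Riesz theorem, the $L^2$ closure of $\{\nabla f(X):f\in C^1_b\}$ contains a unique $w$ with $\E[w\cdot\nabla f(X)]=\E[yf(X)]$ for all $f$, and $\E|w|^2\le C_Xq$. Since $w$ is linear in $\theta$, it defines a Stein kernel. Linear test functions give $\E w=Q\theta$. From now on we take $|\theta|=1$, which is the only case in which the remaining assertions are claimed and used. Then $q\le\delta^2$.

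Let $\beta$ be a smooth bounded odd function with $0\le\beta'\le1$. We shall let $\beta$ tend to the identity and use Fatou's lemma. Put $M_m=\E|y|^m$. For $m\ge4$, the Poincar\'e inequality for $|\beta(y)|^{m/2}$ and the Cauchy--Schwarz inequality give
\[
M_m\le M_2M_{m-2}+\tfrac14m^2\delta^2M_{m-2}\le(1+\tfrac14m^2)\,\delta^2M_{m-2}.
\]
In particular $M_3\le\sqrt{M_2M_4}\le\sqrt5\,\delta q$, and the last bound in \eqref{basic} follows by induction.

Let $\mathcal H$ be the $L^2$ closure of the set of pairs $(f(X),\nabla f(X))$ with $f\in C^1_b$. Every $(\phi,\omega)\in\mathcal H$ satisfies
\begin{equation}\label{pairs}
\Var\phi\le\delta^2\,\E|\omega|^2,\qquad \E[w\cdot\omega]=\E[y\phi].
\end{equation}
By the Poincar\'e inequality there is a centered $u$ with $(u,w)\in\mathcal H$, and $\E u^2\le\delta^4q\le\delta^6$. By approximation, $\mathcal H$ contains $(\Psi(u),\Psi'(u)w)$ for $\Psi\in C^1_b(\R)$. It also contains $(gu,\,gw+u\nabla g)$ for $g\in C^1_b$, where $g$ and $\nabla g$ are evaluated at $X$.

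Let $m\ge4$ be even and put $U_m=\E u^m$. Apply the first relation in \eqref{pairs} to $\beta(u)^{m/2}$ and the second to $\beta(u)^{m-1}$. Since $\beta'^2\le\beta'$, we get
\begin{align*}
\E\beta(u)^m&\le\delta^6U_{m-2}+\frac{m^2\delta^2}{4(m-1)}\,\E[y\,\beta(u)^{m-1}]\\
&\le\delta^6U_{m-2}+\tfrac12(m\delta^2)^mM_m+\tfrac12\E\beta(u)^m .
\end{align*}
Hence $U_m\le2\delta^6U_{m-2}+(m\delta^2)^mM_m$, and by induction $U_m\le m^{2m}\delta^{3m-2}q$. It follows that $N=y^2+\delta^{-4}u^2$ satisfies $\E N^j\le2^j(2j)^{4j}\delta^{2j-2}q$, which implies the stated bound.

Finally, the second relation in \eqref{pairs}, applied to $gu$, gives
\[
\E[g|w|^2]=\E[guy]-\E[u\,w\cdot\nabla g]\le\E[g|uy|]+\tfrac12\E[g|w|^2]+\tfrac12L^2\,\E[gu^2].
\]
Since $2|uy|\le\delta^2N$ and $u^2\le\delta^4N$, this proves \eqref{weighted}.
\end{proof}

Fix a unit vector $\theta$, and let $\tau_k,w_k,q_k,N_k$ be given by Lemma~\ref{one} for $X_k$. Write $b=b(\theta)$ and
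\begin{equation}\label{eta}
\eta_k=w_k-Q_k\theta,\qquad \eta=\sum_k\eta_k .
\end{equation}
The $\eta_k$ are independent and centered, $\sum_k\E|\eta_k|^2\le b^2$, and $\sum_kq_k=1$. The vector $\eta$ may have only two moments. The next lemma shows that it nevertheless behaves like a sub-Gaussian vector when tested against slowly varying functions of $W$.

\begin{lem}\label{tilt}
Let $\ell\ge1$, and let $F\in C^1_b$ satisfy $\frac12\le F\le e^\ell$, $\E F(W)=1$ and $|\nabla F|\le LF$. Then
\[
\E[F(W)|\eta|]\le
\begin{cases}
11\,b\sqrt\ell&\text{if }L\delta\le\frac12,\\[2pt]
C\ell^3\,\delta(1+\delta)(1+L\delta)&\text{in all cases.}
\end{cases}
\]
\end{lem}

\begin{proof}
We may assume $b>0$. Let $g_k(x)=\E F(x+W-X_k)$ and $h_k=\sqrt{g_k}-1$. Inside expectations, $F$ is evaluated at $W$, and $g_k,h_k$ at $X_k$. Then $g_k$ is the $k$th marginal of the density $F$, and $|\nabla g_k|\le Lg_k$. We have $x\log x\ge2x-2\sqrt x$, and relative entropy with respect to a product measure is superadditive. Therefore
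\begin{equation}\label{budget}
\sum_k\E h_k^2\le\sum_k\E[g_k\log g_k]\le\E[F\log F]\le\ell .
\end{equation}

\emph{Truncation.} Let $M=b/\sqrt\ell$, and let $\eta_k'$ be $\eta_k\one_{|\eta_k|\le M}$ minus its mean. The vectors $\zeta_k=\eta_k'/(2M)$ are independent and centered, with $|\zeta_k|\le1$ and $\sum_k\E|\zeta_k|^2\le\ell/4$. We use the argument of Pinelis and Sakhanenko \cite{PS}. The Hessian of $\cosh|x|$ is at most $\cosh|x|\,\id$, so Taylor's formula gives $\E\cosh|x+\zeta_k|\le(1+\E|\zeta_k|^2)\cosh|x|$. Hence $\E\exp|\sum_k\zeta_k|\le2e^{\ell/4}$. By Jensen's inequality,
\[
\E\Big[F\,\Big|\sum_k\eta_k'\Big|\Big]\le2M\log\E\big[Fe^{|\sum_k\zeta_k|}\big]\le2M\big(\tfrac54\ell+\log2\big)\le4b\sqrt\ell .
\]
For the remainder,
\[
\E[F|\eta_k-\eta_k'|]\le\E\big[(g_k+1)|\eta_k|\one_{|\eta_k|>M}\big]\le\frac{2\,\E|\eta_k|^2}M+\E\big[|g_k-1|\,|\eta_k|\big].
\]
Summing over $k$ gives
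\begin{equation}\label{trunc}
\E[F|\eta|]\le6b\sqrt\ell+\sum_k\E\big[|g_k-1|\,|\eta_k|\big].
\end{equation}

\emph{The case $L\delta\le\frac12$.} We have $\E h_k^2\le2$ and $|\nabla h_k|\le\frac L2(1+h_k)$. The Poincar\'e inequality for $h_k^2$ gives
\[
\E h_k^4\le2\,\E h_k^2+L^2\delta^2\,\E[h_k^2(1+h_k)^2]\le\tfrac52\E h_k^2+\tfrac12\E h_k^4 .
\]
So $\E h_k^4\le5\,\E h_k^2$, and $\|g_k-1\|_2=\|h_k^2+2h_k\|_2\le5\|h_k\|_2$. By Cauchy--Schwarz and \eqref{budget}, the sum in \eqref{trunc} is at most $5b\sqrt\ell$.

\emph{The general case.} We have $|g_k-1|=|h_k|(1+\sqrt{g_k})$ and $\sum_k|Q_k\theta|^2\le\delta^2$. So the sum in \eqref{trunc} is at most
\[
\sqrt\ell\,\Big(b+\delta+\Big(\sum_k\E[g_k|w_k|^2]\Big)^{1/2}\Big).
\]
By \eqref{weighted}, $\sum_k\E[g_k|w_k|^2]\le\delta^2(1+L^2\delta^2)\,\E[F\sum_kN_k]$. With $m=\lceil\ell\rceil$, Jensen's inequality and $F\le e^m$ give $\E[F\sum_kN_k]\le e\,\|\sum_kN_k\|_m$. Expand the $m$th power and group equal indices. This gives a sum over the at most $m^m$ partitions $\pi$ of $\{1,\dots,m\}$:
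\[
\E\Big(\sum_kN_k\Big)^m\le\sum_\pi\prod_{B\in\pi}\sum_k\E N_k^{|B|}\le\big(32m^5(1+\delta^2)\big)^m .
\]
The second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Applying \eqref{stein} to each $X_k$ and to $Z$, conditionally on the other variables, shows that $\tau^{(s)}$ is a Stein kernel. We have $R=|\E[\eta\,|\,Y_s]|$, which gives (i).

Let $s>0$, $\ell\ge1$ and $a=e^{-\ell}$. Let $A$ be a Borel set with $\P(Y_s\in A)=a$, and put
\begin{equation}\label{fF}
f(x)=\P(x+sZ\in A),\qquad F=\frac{f+a}{2a}.
\end{equation}
Then $s\nabla f(x)=\E[Z\one_A(x+sZ)]$. For a unit vector $e$ and an event $B$, Jensen's inequality gives $\E[e\cdot Z\,|\,B]\le\sqrt{2\log(1/\P(B))}$. Since $x\sqrt{\log(1/x)}$ is increasing on $(0,a]$, we obtain
\begin{equation}\label{grad}
s|\nabla f|\le f\sqrt{2\log(1/f)}\le\sqrt{2\ell}\,(f+a).
\end{equation}
So $F$ satisfies the hypotheses of Lemma~\ref{tilt} with $L=\sqrt{2\ell}/s$. Furthermore,
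\[
\E[R\,|\,Y_s\in A]\le a^{-1}\E[f(W)|\eta|]\le2\,\E[F(W)|\eta|].
\]
If $\ell\le s^2/(8\delta^2)$, then $L\delta\le\frac12$ and the right side is at most $22b\sqrt\ell$. Suppose that (ii) fails. Since $Y_s$ has no atoms, we can choose $A$ so that $R>22b\sqrt\ell$ on $\{Y_s\in A\}$, a contradiction.

The same argument with the general bound of Lemma~\ref{tilt} shows that
\[
\P\big(R>C\ell^4\delta(1+\delta)(1+\delta/s)\big)\le e^{-\ell}\qquad\text{for all }\ell\ge1,
\]
and (iii) follows by integration.

For (iv) we use an elementary fact. Suppose that $\P(|U|>B\ell^\alpha)\le2e^{-\ell}$ for $1\le\ell\le\ell_0$, where $\alpha\in\{\frac12,1\}$. Then
\begin{equation}\label{tails}
\|U\|_p\le CBp^\alpha+C\|U\|_{2p}\,e^{-\ell_0/(2p)} .
\end{equation}
This is trivial if $\ell_0<1$. Otherwise, integrate the tail bound up to the level $B\ell_0^\alpha$ and use Cauchy--Schwarz above that level. Under the hypotheses of (iv) we have $\ell_0=s^2/(8\delta^2)\ge8p\log p$, and (iii) gives $\|R\|_{2p}\le Cp^4\delta$. So (ii) and \eqref{tails} prove (iv).
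\end{proof}

\section{Stein discrepancy controls total variation}

No Poincar\'e inequality is assumed in this section. We write $\TV(\nu,\gamma)=\sup_A|\nu(A)-\gamma(A)|$ and $\Hel(\nu,\gamma)^2=\int(\sqrt{d\nu}-\sqrt{d\gamma})^2$.

\begin{thm}\label{tv}
For every $d\ge1$ and every centered probability measure $\nu$ on $\R^d$,
\[
\TV(\nu,\gamma)\le11\,S(\nu|\gamma),\qquad \Hel(\nu,\gamma)\le16\,S(\nu|\gamma).
\]
\end{thm}

In dimension one, $\TV\le2S$ follows from Stein's equation \cite{NP}. That proof fails for $d\ge2$, because bounded data need not give a solution with bounded Hessian; see the discussion in \cite{NPS}. The entropy bounds of \cite{NPS,LNP} imply total variation bounds, but they need additional regularity and lose a logarithm. The measures \eqref{atom} have $\Hel^2\ge\varepsilon\ge S^2/2$ and infinite entropy. Thus the Hellinger bound is sharp up to the constant, and $\Hel^2$ cannot be replaced by relative entropy.

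We use the Ornstein--Uhlenbeck interpolation, as in \cite{NPS,LNP}. The new step is \eqref{local} below: the Fisher information, restricted to the region where the kernel is close to $\id$, has time integral at most $75S^2$.

\begin{proof}
Let $X\sim\nu$ have a Stein kernel $\tau$, and write $S^2=\E\|\tau(X)-\id\|_{\HS}^2$. For $t>0$, let $\mu_t=\rho\,\gamma$ be the law of $X_t=e^{-t}X+\sqrt{1-e^{-2t}}Z$. Define
\[
\sigma(t,x)=e^{-2t}\,\E[\tau(X)-\id\,|\,X_t=x],\qquad v=\nabla\log\rho,
\]
\[
r=\|\sigma\|_{\HS},\qquad D^2=\sum_{i,j,k}(\partial_k\sigma_{ij})^2 .
\]
The functions $\rho>0$ and $\sigma$ are smooth on $(0,\infty)\times\R^d$. Also $\int r^2d\mu_t\le S^2$, and $v\in L^2(\mu_t)$ because $\mu_t$ is a Gaussian convolution. With $\OU=\Delta-x\cdot\nabla$, Mehler's formula gives $\partial_t\rho=\OU\rho$ and $\partial_t(\rho\sigma)=(\OU-2)(\rho\sigma)$.

Applying \eqref{stein} to $X$ and to $Z$ shows that $\id+\sigma$ is a Stein kernel for $\mu_t$. Let $\sigma_i$ be the $i$th row of $\sigma$, and let $\nabla^*B=x\cdot B-\operatorname{div}B$. After a Gaussian integration by parts, the kernel property reads
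\begin{equation}\label{pde}
\nabla^*(\rho\sigma_i)=\rho v_i,\qquad\text{or equivalently}\qquad\nabla^*\sigma_i=v_i+\sigma_i\cdot v .
\end{equation}
Below, $\iint$ denotes integration against $d\mu_t\,dt$ over $(0,\infty)\times\R^d$.

\medskip
\emph{Step 1: dissipation of the kernel.} Set
\[
\A G=\rho^{-1}(\OU-\partial_t)(\rho G)=\OU G+2v\cdot\nabla G-\partial_tG .
\]
Then $\A(GH)=G\A H+H\A G+2\nabla G\cdot\nabla H$ and $\A\sigma=2\sigma$.

Let $\kappa_j(x)=\kappa(x/j)$, where $0\le\kappa\le1$ is smooth, compactly supported and equal to $1$ near $0$. The functions $\OU\kappa_j$ are uniformly bounded and tend to $0$ pointwise. If $G$ is locally $C^{1,1}$, then $\frac d{dt}\int\kappa_jG\,d\mu_t=\int(G\,\OU\kappa_j-\kappa_j\A G)\,d\mu_t$. If moreover $\sup_t\int|G|\,d\mu_t<\infty$, it follows that, for $0<\varepsilon<T$,
\begin{equation}\label{evol}
\int G\,d\mu_\varepsilon-\int G\,d\mu_T=\lim_{j\to\infty}\int_\varepsilon^T\!\!\int\kappa_j\,\A G\,d\mu_t\,dt .
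\end{equation}
Take $G=r^2$, for which $\A G=4r^2+2D^2$. Fatou's lemma gives
\begin{equation}\label{energy}
\iint(4r^2+2D^2)\le S^2 .
\end{equation}

\medskip
\emph{Step 2: localized Fisher information.} Let $\chi=(1-4r^2)_+$ and $V=\chi|v|$. We claim that
\begin{equation}\label{local}
\iint V^2\le75\,S^2 .
\end{equation}
A pointwise bound on the divergence in \eqref{pde} would cost a factor $\sqrt d$. We use instead the classical identity
\[
\int\nabla^*A\;\nabla^*B\,d\gamma=\int\Big(A\cdot B+\sum_{j,k}\partial_kA_j\,\partial_jB_k\Big)d\gamma,
\]
valid for vector fields $A\in C^1_c$ and $B\in C^2$. It follows from $\partial_j\nabla^*B=B_j+\nabla^*\partial_jB$. Take $A=a\sigma_i$ with $0\le a\in C^1_c$, take $B=\rho\sigma_i$, and sum over $i$. By \eqref{pde},
\begin{multline*}
\int\big[a\,v\cdot(\id+\sigma)v-v\cdot\sigma\nabla a\big]\,d\mu_t\\
=\int\Big[ar^2+\sum_{i,j,k}(a\,\partial_k\sigma_{ij}+\sigma_{ij}\partial_ka)(\partial_j\sigma_{ik}+\sigma_{ik}v_j)\Big]d\mu_t .
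\end{multline*}
The Cauchy--Schwarz inequality in the three indices then gives
\[
\int a(1-r)|v|^2d\mu_t\le\int\big[ar^2+r|\nabla a||v|+(aD+r|\nabla a|)(D+r|v|)\big]d\mu_t .
\]
By \eqref{energy}, $D\in L^2(\mu_t)$ for almost every $t$. For such $t$ we take $a=\kappa_j\chi^2$ and let $j\to\infty$. Only the set $\{r<\frac12\}$ contributes, and there $|\nabla\chi|\le8rD$, so dominated convergence applies. We obtain
\[
\frac12\int V^2d\mu_t\le\int_{\{r<1/2\}}\big[r^2+16r^2DV+(1+12r^2)D\,(\chi D+rV)\big]d\mu_t .
\]
On this set $(1+12r^2)\chi\le\frac43$ and $16r^2+(1+12r^2)r\le6$. So the integrand is at most
\[
r^2+\tfrac43D^2+6DV\le r^2+\tfrac{112}3D^2+\tfrac14V^2 .
\]
Hence $\int V^2d\mu_t\le\int(4r^2+150D^2)\,d\mu_t$, and \eqref{local} follows from \eqref{energy}.

\medskip
\emph{Step 3: a bounded substitute for the entropy.} Let $\lambda=\frac{\rho-1}{2(\rho+1)}$. Direct computation gives
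\[
|\lambda|\le\frac12,\qquad|\nabla\lambda|\le\frac{|v|}4,\qquad0\le\A\lambda=\frac{2\rho|v|^2}{(1+\rho)^3}\le\frac8{27}|v|^2,
\]
and, since $\int(\rho-1)\,d\gamma=0$,
\[
4\int\lambda\,d\mu_t=\int\frac{(\rho-1)^2}{\rho+1}\,d\gamma=:\Theta(t).
\]
The function $\chi^2$ is locally $C^{1,1}$, and almost everywhere
\[
\A(\chi^2)=-8\chi\,(4r^2+2D^2)+32\,\one_{r<1/2}\,|\nabla r^2|^2 .
\]
As $|\nabla r^2|\le2rD$, this gives $|\A(\chi^2)|\le16(4r^2+2D^2)$. Therefore $G=\chi^2\lambda$ satisfies
\[
|\A G|\le\tfrac8{27}V^2+4DV+8(4r^2+2D^2).
\]
By \eqref{energy} and \eqref{local},
\[
\iint|\A G|\le\Big(\tfrac{8\cdot75}{27}+4\sqrt{75/2}+8\Big)S^2\le55\,S^2 .
\]
Now $|\int G\,d\mu_T|\le\TV(\mu_T,\gamma)\to0$ as $T\to\infty$, and $|\lambda-G|\le\frac12(1-\chi^2)\le4r^2$. So \eqref{evol} gives $\Theta(\varepsilon)\le4(55+4)S^2=236\,S^2$ for every $\varepsilon>0$.

Finally, $\Hel(\mu_\varepsilon,\gamma)^2\le\Theta(\varepsilon)$, and $\TV(\mu_\varepsilon,\gamma)^2\le\Theta(\varepsilon)/2$ by Cauchy--Schwarz. Both distances are lower semicontinuous under weak convergence. We conclude by letting $\varepsilon\to0$ and taking the infimum over $\tau$.
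\end{proof}

As an illustration outside the setting of sums, let $F$ be an isotropic vector whose coordinates are multiple Wiener integrals of arbitrary orders. Its law $\nu$ satisfies $S(\nu|\gamma)^2\le\E|F|^4-d(d+2)$ \cite{NR,NPS}. Hence
\[
\TV(\nu,\gamma)\le11\sqrt{\E|F|^4-d(d+2)} .
\]
The total variation bound of \cite{NPS} has an additional logarithmic factor, and a constant depending on $d$ and on the orders. See also \cite{HMP} for asymptotic results along converging sequences.

\section{Applications}

\subsection{Quantitative central limit theorems}

Recall that $W_p(\mu,\nu)$ is the infimum of $\|X-Y\|_p$ over all couplings of $X\sim\mu$ and $Y\sim\nu$.

\begin{thm}\label{coupling}
Under the Assumption, there is a coupling of $W$ with $G\sim\gamma$ such that, for all unit vectors $\theta$ and all $p\ge2$,
\[
\|\theta\cdot(W-G)\|_2\le b(\theta),\qquad\|\theta\cdot(W-G)\|_p\le C\delta p .
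\]
In particular, $\E\exp(c\,|\theta\cdot(W-G)|/\delta)\le2$ for every unit vector $\theta$.
\end{thm}

Summing over a basis gives the first bound below. The other two follow from Theorem~\ref{tv} and Theorem~\ref{main}(i) with $s=0$.

\begin{cor}\label{clt}
Let $\nu$ be isotropic on $\R^d$ with Poincar\'e constant $C_P$. For all $n\ge1$ and $p\ge2$,
\[
W_p(\nu_n,\gamma)\le Cp\sqrt{\frac{dC_P}n},
\]
\[
\TV(\nu_n,\gamma)\le11\sqrt{\frac{d(C_P-1)}n},\qquad\Hel(\nu_n,\gamma)\le16\sqrt{\frac{d(C_P-1)}n} .
\]
\end{cor}

The $L^2$ bound in Theorem~\ref{coupling} recovers the $W_2$ theorem of \cite{CFP} with the same constant. For $d=1$, couplings with an exponential moment go back to Rio \cite{Rio}. In higher dimension, Bonis \cite{Bon} obtained the rate $n^{-1/2}$ in $W_p$ under moment assumptions, with a prefactor at least linear in $d$.

The closest earlier result is due to Fang and Koike \cite{FK}, who improved on \cite{Fat}. For isotropic \emph{log-concave} $\nu$ they constructed a coupling with
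\[
\|\theta\cdot(W-G)\|_p\le C\Big(\sqrt{\varpi_d}\,\frac p{\sqrt n}+\varpi_d\log(2d)\,\frac{p^{3/2}}n+\frac1{\sqrt{\varpi_d\log(2d)}}\,\frac{p^{5/2}}n\Big),
\]
where $\varpi_d$ is the largest Poincar\'e constant of an isotropic log-concave measure on $\R^d$. Theorem~\ref{coupling} keeps only the first term, replaces $\varpi_d$ by the Poincar\'e constant of $\nu$, and needs no convexity. Combined with the recently announced bound $\varpi_d\le C$ \cite{SZ,BKL}, it gives $Cp/\sqrt n$ for all isotropic log-concave measures and all $p,d,n$.

As for total variation, the entropic results recalled in Section~\ref{ent} give bounds through Pinsker's inequality. Those bounds depend on the entropy of $\nu$. They give nothing for \eqref{atom}, where every $\nu_n$ has an atom.

\medskip
To test sharpness, let $\Gamma_\alpha$ be a Gamma variable of shape $\alpha\le1$. Its hazard rate is at least $1$, so it is a $1$-Lipschitz image of an exponential variable. Thus $(\Gamma_\alpha-\alpha)/\sqrt\alpha$ satisfies a Poincar\'e inequality with $C_P=4/\alpha$. The normalized sum is $W=(\Gamma_{n\alpha}-n\alpha)/\sqrt{n\alpha}$, with $\delta^2=4/(n\alpha)$.

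For large $p$ we have $\|W\|_p-\|G\|_p\ge c\delta p$, so the bound $C\delta p$ is optimal. For small $\delta$, the characteristic function gives $|\E\sin W|\ge c\delta$. Hence $W_2$, $\TV$ and $\Hel$ are all at least $c\delta$. Taking $d$ independent coordinates, we get $W_2\ge c\delta\sqrt d$ and $\Hel\ge c\min(1,\delta\sqrt d)$. Chebyshev's inequality for $\sum_i\sin W_i$ also shows that $\TV\to1$ when $\delta\sqrt d\to\infty$.

The $W_p$ bound is therefore sharp in $p$ for fixed $d$, and sharp in $(d,n,C_P)$ for fixed $p$. We do not know whether $p\sqrt d$ can be replaced by $p+\sqrt d$ when both parameters are large.

\begin{proof}[Proof of Theorem~\ref{coupling}]
We transport mass along the Ornstein--Uhlenbeck flow, following Otto and Villani \cite{OV}. The directional form \eqref{flow} of their bound appears in \cite{FK}, and the representation \eqref{score} comes from \cite{NPS,LNP}.

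Let $\mu_t$ be the law of $e^{-t}Y_s$, where $s=\sqrt{e^{2t}-1}$, and let $v_t=\nabla\log(d\mu_t/d\gamma)$. The usual formula for the score of a Gaussian convolution gives
\begin{equation}\label{U}
\theta\cdot v_t(e^{-t}Y_s)=\frac{e^{-t}}s\,U_s,\qquad U_s:=\E[\theta\cdot(sW-Z)\,|\,Y_s].
\end{equation}
We have $\partial_t\mu_t=\operatorname{div}(v_t\mu_t)$, and $\int_\varepsilon^T\!\int|v_t|^2d\mu_t\,dt<\infty$ for $0<\varepsilon<T$. Under these conditions, the superposition principle \cite[Theorem 8.2.1]{AGS} provides a random curve $(\xi_t)_{\varepsilon\le t\le T}$ with $\dot\xi_t=-v_t(\xi_t)$ and $\xi_t\sim\mu_t$.

Let $(W,G)$ be a limit point in law of $(\xi_\varepsilon,\xi_T)$ as $\varepsilon\to0$ and $T\to\infty$. This coupling does not depend on $\theta$ or $p$. By Minkowski's inequality and lower semicontinuity,
\begin{equation}\label{flow}
\|\theta\cdot(W-G)\|_p\le\int_0^\infty\|\theta\cdot v_t\|_{L^p(\mu_t)}\,dt=\int_0^\infty\frac{\|U_s\|_p}{(1+s^2)^{3/2}}\,ds .
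\end{equation}
The weight $(1+s^2)^{-3/2}$ has integral $1$.

Let $\eta$ be as in \eqref{eta}. For $\phi\in C^1_b$, the Stein identities for the $X_k$ and for $Z$ give
\[
\E[\theta\cdot(sW-Z)\,\phi(Y_s)]=s\,\E[\eta\cdot\nabla\phi(Y_s)]=\E[(\eta\cdot Z)\,\phi(Y_s)].
\]
Thus
\begin{equation}\label{score}
U_s=\E[\eta\cdot Z\,|\,Y_s].
\end{equation}
In particular $\|U_s\|_2\le b$, which proves the first claim.

Now let $1\le\ell\le s^2/(8\delta^2)$, and let $a,A,f,F$ be as in \eqref{fF}. By \eqref{score}, \eqref{grad} and Lemma~\ref{tilt},
\[
\big|\E[U_s\,|\,Y_s\in A]\big|=\frac sa\,\big|\E[\eta\cdot\nabla f(W)]\big|\le2\sqrt{2\ell}\;\E[F(W)|\eta|]\le32\,\delta\ell .
\]
Arguing as for Theorem~\ref{main}(ii), with $U_s$ and with $-U_s$, we get $\P(|U_s|>32\delta\ell)\le2e^{-\ell}$ in this range of $\ell$.

For the remaining part of the tail we use \eqref{U}. By \eqref{basic}, $\sum_k\E|\theta\cdot X_k|^m\le\frac12m!\,\delta^{m-2}$ for all $m\ge2$. Bernstein's inequality \cite[Theorem 2.10]{BLM} then gives $\P(|\theta\cdot W|>\sqrt{2x}+\delta x)\le2e^{-x}$ for $x>0$. Hence $\|U_s\|_{2p}\le C((1+s)\sqrt p+s\delta p)$, and \eqref{tails} yields
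\[
\|U_s\|_p\le C(1+s)\Big(\delta p+\sqrt p\;e^{-s^2/(16\delta^2p)}\Big).
\]
Since $\int_0^\infty\sqrt p\,e^{-s^2/(16\delta^2p)}ds=2\sqrt\pi\,\delta p$, the integral in \eqref{flow} is at most $C\delta p$. The exponential bound follows by expanding the exponential.
\end{proof}

\subsection{Entropy and Fisher information bounds}\label{ent}

For $\nu=\rho\gamma$, let $H(\nu|\gamma)=\int\log\rho\,d\nu$ and $I(\nu|\gamma)=\int|\nabla\log\rho|^2d\nu$. Example \eqref{atom} shows that a bound on these quantities must involve the regularity of $\nu$. The next result shows that this dependence decays exponentially in $n$.

\begin{thm}\label{entropy}
Let $\nu$ be isotropic with Poincar\'e constant $C_P$, and write $S^2=S(\nu|\gamma)^2\le d(C_P-1)$. For $n\ge2$,
\begin{align*}
I(\nu_n|\gamma)&\le\frac{9S^2}n\Big(3+e^{-n/(18C_P)}I(\nu|\gamma)\Big),\\
H(\nu_n|\gamma)&\le\frac{9S^2}n\Big(1+e^{-n/(18C_P)}H(\nu|\gamma)\Big).
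\end{align*}
\end{thm}

The entropy bound of \cite{CFP} has an extra factor $\log n$ and requires finite Fisher information. Extending \cite{JB} and improving \cite{DWX}, Maitre \cite{Mai} proved
\[
H(\nu_n|\gamma)\le\frac{2C_P}{n-1+2C_P}\,H(\nu|\gamma),
\]
and the same for $I$. This gives the order $dC_P/n$ when $H(\nu|\gamma)=O(d)$. Theorem~\ref{entropy} gives that order as soon as $H(\nu|\gamma)\le e^{n/(18C_P)}$. For small $n$, Maitre's estimate can be the better one.

\begin{proof}
Write $K=C_P\ge1$, and assume $I(\nu|\gamma)<\infty$. In this proof the $X_k$ are i.i.d.\ with law $\nu$, and $T_k=X_1+\dots+X_k$. For a random vector $U$ with finite Fisher information, let $\psi_U$ be the function of $U$ such that $\E\nabla f(U)=\E[\psi_Uf(U)]$ for $f\in C^1_b$. It is centered. Put $J_k=\sup_{|\theta|=1}\E(\theta\cdot\psi_{T_k})^2$. By isotropy, $J_1\le1+I(\nu|\gamma)$. Since $\psi_{T_k}=\E[\frac1k\sum_{i\le k}\psi_{X_i}\,|\,T_k]$, we also have $J_k\le J_1/k$.

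Let $w$ be given by Lemma~\ref{one} for $X_{k+1}$ and a unit vector $\theta$. For $\lambda\in\R$, split $\theta=\lambda w+(\theta-\lambda w)$. Integrate by parts in $X_{k+1}$ for the first term and in $T_k$ for the second. This gives
\[
\theta\cdot\psi_{T_{k+1}}=\E\big[\lambda\,\theta\cdot X_{k+1}+(\theta-\lambda w)\cdot\psi_{T_k}\,\big|\,T_{k+1}\big].
\]
The two terms inside the expectation are orthogonal, so $J_{k+1}\le\lambda^2+(1-2\lambda+K\lambda^2)J_k$. Optimizing in $\lambda$ and writing $\beta_k=1/J_k$, we get
\[
\beta_{k+1}\ge\beta_k\Big(1-\frac1{\beta_k+K}\Big)^{-1}.
\]
Hence $\beta_k+K\log\beta_k$ increases by at least $\frac{\beta_k}{\beta_k+K}+\frac K{\beta_k+K}=1$ at each step. For $m\ge2$ there are at least $m/3$ steps between $\lceil m/2\rceil$ and $m$. So either $\beta_m\ge m/6$, or $\beta_m\ge e^{m/(6K)}\beta_{\lceil m/2\rceil}$. Thus $mJ_m\le\max(6,2J_1e^{-m/(6K)})$, which also holds for $m=1$. In particular,
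\[
mJ_m\le B:=6+2e^{-n/(18K)}I(\nu|\gamma)\qquad\text{for }m\ge n/3 .
\]

Split $T_n=U+U'$ into blocks of $m=\lfloor n/2\rfloor$ and $m'=n-m$ terms. Both sizes lie in $[n/3,2n/3]$. Let $\tau$ be a Stein kernel attaining $S$, which exists because the kernels form a closed affine subspace of $L^2(\nu)$. Let $\Xi$ and $\Xi'$ be the sums of $\tau(X_k)-\id$ over the two blocks. For $f\in C^1_b$,
\[
\E[(T_n-n\psi_{T_n})f(T_n)]=\E[(\Xi+\Xi')\nabla f(T_n)]=\E[(\Xi\psi_{U'}+\Xi'\psi_U)f(T_n)].
\]
By independence of the blocks,
\[
I(\nu_n|\gamma)=\frac1n\,\E|T_n-n\psi_{T_n}|^2\le\frac{S^2}n\Big(\sqrt{mJ_{m'}}+\sqrt{m'J_m}\Big)^2\le\frac{9BS^2}{2n}.
\]
This is the first bound.

For the second, let $\mu_t$ be the Ornstein--Uhlenbeck evolution of $\nu$. It is isotropic, has Poincar\'e constant at most $K$, and satisfies $S(\mu_t|\gamma)^2\le e^{-4t}S^2$. The evolution commutes with taking normalized sums. Apply the first bound to $\mu_t$ and integrate in $t$, using de Bruijn's identity $H(\nu|\gamma)=\int_0^\infty I(\mu_t|\gamma)\,dt$ for $\nu$ and for $\nu_n$.
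\end{proof}

\subsection{Stability of the Poincar\'e constant in total variation}

If $\nu$ is centered and $\int|x|^2d\nu=d$, then \eqref{basic} gives $S(\nu|\gamma)^2\le d(C_P-1)$. Theorem~\ref{tv} therefore has the following consequence.

\begin{thm}
Let $\nu$ be a centered probability measure on $\R^d$ with $\int|x|^2d\nu=d$. Its Poincar\'e constant satisfies
\[
C_P\ge1+\frac{\TV(\nu,\gamma)^2}{121\,d} .
\]
\end{thm}

The corresponding estimate in $W_2$ is due to \cite{CFP}. In total variation, the one-dimensional case was proved by Utev \cite{Ute}.

\end{document}
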